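\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{A short construction of the numerically trivial foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eckl proved that every closed positive $(1,1)$-current on a complex manifold
has a maximal foliation with numerically trivial leaves. This note gives a
short proof. A foliation is shown to be numerically trivial iff its vector
fields differentiate the potentials of the residual part of the current into
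holomorphic functions. This condition is preserved by sums and Lie brackets, so
the maximal foliation is found by maximizing the rank of a coherent sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
Several constructions on projective manifolds contract the subvarieties along
which a line bundle has no positivity. For a nef line bundle one obtains the
nef fibration of \cite{BCE02}. For a line bundle with a positive singular
hermitian metric one obtains Tsuji's numerically trivial fibration
\cite{Tsu00}, \cite{Eck04a}.

\noindent
Eckl showed in \cite{Eck04a} that on a manifold which is numerically trivial in
Tsuji's sense, the curvature current is a countable sum $\sum a_i[D_i]$ of
divisors. In \cite{Eck04b} he took this property as the definition of numerical
triviality w.r.t.\ an arbitrary closed positive $(1,1)$-current. It can then be
imposed on the local leaves of a foliation (Definitions~\ref{nt-def} and
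\ref{ntfol-def} below), and one has the following result.

\begin{thm}[{\cite[Thm.~1.2]{Eck04b}}] \label{main-thm}
Let $X$ be a complex manifold, compact or not, and let $T$ be a closed positive
$(1,1)$-current on $X$. Among the foliations of $X$ which are numerically
trivial w.r.t.\ $T$ there is one which contains all the others.
\end{thm}

\noindent
The original proof joins two numerically trivial foliations geometrically. It
needs a local description of their common refinement and a Local Key Lemma,
which propagates numerical triviality along chains of leaves. Behind this lemma
stand a descent statement for currents, a criterion by disks proven by
induction on the dimension, and the slicing theorem of Ben Messaoud and El Mir
\cite{BMEM00}.

\noindent
The proof given here never compares the leaves of two foliations. Let
$T=\sum a_i[D_i]+R$ be the Siu decomposition, and write locally $R=dd^c\phi$.
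Call a holomorphic vector field $v$ a \textbf{null field} if
\[ v(\phi)\ \text{is holomorphic.} \]
Sums and Lie brackets of null fields are obviously null fields. Moreover, a
foliation is numerically trivial iff it consists of null fields
(Proposition~\ref{crit-prop}); this follows from Fubini's theorem and two
classical results of Siu and Skoda. The foliation of Theorem~\ref{main-thm} is
then simply the largest coherent sheaf of null fields.

\noindent
The ingredients have a history. That the kernel of a closed form is involutive
is classical, and underlies the Monge--Amp\`ere foliations of \cite{BK77}. The
Siu decomposition is used in \cite{Eck04b}, and so is the passage from
vanishing slices to vanishing coefficients \cite[Lemma~2.5]{Eck04b}. Adding
brackets and saturating appears in \cite[\S1]{Eck05}. The closest argument is
that of Cao and P\u{a}un \cite[Cor.~2.1, 2.2]{CP26}. They consider a current on
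a projective manifold which vanishes on almost all members of an algebraic
covering family, possibly after a given finite divisor is subtracted. By
Fubini, Cauchy--Schwarz and Cartan's formula they show that on a Zariski open
set it annihilates the foliation generated by the family. The same mechanism is
at work below. In Theorem~\ref{main-thm}, however, each leaf carries its own
countable set of divisors, and nothing is assumed about how these vary with the
leaf. Lemma~\ref{fiber-lem} deals with this. It relies on a use of Fubini's
theorem which is familiar from restriction theorems for Lelong numbers and
multiplier ideals, cf.\ \cite[\S4.4]{GZ15} and \cite{Xia26}.

\noindent
Section~\ref{proof-sec} contains the proof, which uses no result of the papers
discussed above. Section~\ref{ex-sec} computes the null fields in three
examples, and the Appendix recalls the standard facts on foliations and
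coherent sheaves. The different notion of numerical triviality w.r.t.\ a
cohomology class, studied in \cite[\S3]{Eck04b} and \cite{Eck05}, is not
considered here.

\section{Numerically trivial foliations and null fields} \label{proof-sec}

\noindent
The components of $X$ can be treated separately, so let $X$ be connected, of
dimension $n$. Let $\Delta$ be the unit disk, $\lambda$ the Lebesgue measure
and $dd^c=\frac{i}{\pi}\partial\overline{\partial}$. A \emph{potential} of $T$
on an open set is a plurisubharmonic function $u$ with $T=dd^cu$; on a polydisk
there always is one. The coefficients of $T$ are complex measures dominated by
the trace measure. One says that $T$ is \emph{carried by} a Borel set if it has
no mass on the complement.

\subsection{Numerical triviality of fibers}

\begin{Def} \label{nt-def}
Let $Y\subset X$ be a connected, locally closed submanifold on which the local
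potentials $u$ of $T$ are not identically $-\infty$, so that
$T_{|Y}=dd^c(u_{|Y})$ is defined. Then $Y$ is \textbf{numerically trivial}
w.r.t.\ $T$ iff
\[ T_{|Y}=\sum_j b_j[C_j] \]
for a countable, possibly empty, family of prime divisors $C_j\subset Y$ and
numbers $b_j>0$.
\end{Def}

\noindent
Let $\nu(T,x)$ denote the Lelong number of $T$ at $x$, and put
$E_c(T)=\{x:\nu(T,x)\geq c\}$. The two classical results mentioned in the
introduction are the following.

\begin{thm}[{\cite{Siu74}, see \cite[(2.10), (2.17), (2.18)]{Dem01}}]
\label{siu-thm}
For $c>0$ the set $E_c(T)$ is analytic. For every prime divisor $D$ one has
$\mathbf{1}_D T=(\inf_{x\in D}\nu(T,x))\,[D]$. There is a decomposition
\[ T=\sum_i a_i[D_i]+R \]
with countably many prime divisors $D_i$, numbers $a_i>0$, and a closed
positive current $R$, the residual part, such that
$\operatorname{codim}E_c(R)\geq 2$ for all $c>0$.
\end{thm}

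\begin{thm}[{\cite{Sko72}, see \cite[(5.6)]{Dem01}}] \label{skoda-thm}
If $u$ is plurisubharmonic and $\nu(dd^cu,x)<1$, then $e^{-2u}$ is integrable
near $x$.
\end{thm}

\noindent
A nowhere dense analytic set lies locally in a hypersurface. So the second
statement of Theorem~\ref{siu-thm}, applied to $R$ on small open sets, gives
\begin{equation} \label{nomass-eq}
\mathbf{1}_A R=0 \quad
\text{for every nowhere dense analytic subset $A$ of an open set.}
\end{equation}
Potentials of $T$ equal $-\infty$ on $E_c(T)$, so these sets are nowhere dense.
Since $D_i\subset E_{a_i}(T)$, it follows that
\begin{equation} \label{R-eq}
R=\mathbf{1}_{X\setminus E}\,T, \qquad\text{where }
E:=\bigcup_{m\geq 1}E_{1/m}(T).
\end{equation}
The same set $E$ accounts for the divisors on almost all fibers of a
projection:

\begin{lem} \label{fiber-lem}
Let $U\cong\Delta^k\times\Delta^{n-k}$ be open in $X$, and put
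$F_w=\Delta^k\times\{w\}$. For almost all $w\in\Delta^{n-k}$ the restriction
$T_{|F_w}$ is defined, and
\[ F_w \text{ is numerically trivial} \iff
   T_{|F_w} \text{ is carried by } E\cap F_w. \]
\end{lem}

\begin{proof}
Let $u$ be a potential of $T$ on $U$ and $u_w=u_{|F_w}$. The function $u$ is
locally integrable on $U$, and by Theorem~\ref{skoda-thm} the function
$e^{-2mu}$ is locally integrable on $U\setminus E_{1/m}(T)$. Cover each of
these open sets by countably many relatively compact polydisks and apply
Fubini's theorem. For all $w$ outside one null set, this shows that
$u_w\not\equiv-\infty$ and that
\begin{equation} \label{int-eq}
e^{-2mu_w}\in L^1_{\mathrm{loc}}\bigl(F_w\setminus E_{1/m}(T)\bigr)
\quad\text{for all } m\geq 1.
\end{equation}
Fix such a $w$.

\noindent
Suppose that $T_{|F_w}=\sum b_j[C_j]$. Let $x\in C_j$, and let $g$ be a reduced
equation of $C_j\subset F_w$ near $x$. Since $T_{|F_w}-b_j[C_j]\geq0$, the
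function $u_w-b_j\log|g|$ agrees almost everywhere with a plurisubharmonic
function, which is bounded above near $x$. For $m\geq 1/b_j$ this gives
$e^{-2mu_w}\geq c\,|g|^{-2}$ almost everywhere near $x$, with $c>0$. But
$|g|^{-2}$ is not integrable on any neighborhood of $x$, so $x\in E_{1/m}(T)$
by \eqref{int-eq}. Hence all the $C_j$ lie in $E$.

\noindent
Conversely, suppose that $T_{|F_w}$ is carried by $E\cap F_w$. The analytic
sets $E_{1/m}(T)\cap F_w$ are nowhere dense in $F_w$, because $u_w=-\infty$ on
them. By \eqref{nomass-eq} on the manifold $F_w$, the residual part of
$T_{|F_w}$ has no mass on their union $E\cap F_w$. So it vanishes.
\end{proof}

\subsection{Null fields}

\begin{Def}
A holomorphic vector field $v$ on an open subset of $X$ is a
\textbf{null field} iff the distribution $v(\phi)$ is a holomorphic function
for every local potential $\phi$ of $R$. The sheaf of null fields is denoted by
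$\cN\subset T_X$.
\end{Def}

\noindent
In local coordinates write $v=\sum v_j\,\partial/\partial z_j$. The measures
$R_{jl}=\partial^2\phi/\partial z_j\partial\overline{z}_l$ are the coefficients
of $R$, and do not depend on $\phi$. A distribution is a holomorphic function
iff it is $\overline{\partial}$-closed, so $v$ is a null field iff
\begin{equation} \label{null-eq}
\sum_{j=1}^n v_jR_{jl}=0 \qquad\text{for } l=1,\ldots,n.
\end{equation}

\begin{lem} \label{null-lem}
\textup{(i)} $\cN$ is an $\cO_X$-submodule of $T_X$, closed under the Lie
bracket.

\noindent
\textup{(ii)} A holomorphic vector field which is a null field outside a
nowhere dense analytic subset $A$ of its domain is a null field.
\end{lem}

\begin{proof}
If $f$, $v(\phi)$ and $v'(\phi)$ are holomorphic, then so are
\[ (fv+v')(\phi)=f\,v(\phi)+v'(\phi), \qquad
   [v,v'](\phi)=v(v'(\phi))-v'(v(\phi)). \]
This is (i). In (ii), the measures in \eqref{null-eq} vanish outside $A$ by
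assumption, and on $A$ by \eqref{nomass-eq}.
\end{proof}

\subsection{The maximal foliation}

\noindent
Foliations may be singular; see the Appendix for their charts and their
inclusion relation.

\begin{Def} \label{ntfol-def}
A foliation $\cF$ of rank $k$ with charts
$U_i\cong\Delta^k\times\Delta^{n-k}$ is \textbf{numerically trivial} w.r.t.\
$T$ iff in every chart the fiber $F_w$ is numerically trivial w.r.t.\ $T$ for
almost all $w\in\Delta^{n-k}$.
\end{Def}

\begin{prop} \label{crit-prop}
A foliation $\cF$ is numerically trivial w.r.t.\ $T$ iff $\cF\subset\cN$.
\end{prop}

\begin{proof}
Let $U$ be a chart, with coordinates $z_1,\ldots,z_k$ along the fibers and
$w=(z_{k+1},\ldots,z_n)$, and let $u$ be a potential of $T$ on $U$. Put
$P=\sum_{j\leq k}\partial^2/\partial z_j\partial\overline{z}_j$. Then $\mu=Pu$
is a positive measure on $U$. For almost all $w$ the measure $\mu_w=Pu_w$ on
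$F_w$ is defined, and up to a constant factor it is the trace measure of
$T_{|F_w}$. For a test function $\chi$ on $U$, Fubini's theorem gives
\[ \int_U\chi\,d\mu=\int_U u\,P\chi\,d\lambda
   =\int_{\Delta^{n-k}}\Bigl(\int_{F_w}\chi\,d\mu_w\Bigr)d\lambda(w). \]
By the monotone class theorem, the equality of the outer terms extends to
characteristic functions of Borel sets. For the set $U\setminus E$ one gets,
using \eqref{R-eq},
\[ \sum_{j\leq k}R_{jj}(U)=\mu(U\setminus E)
   =\int_{\Delta^{n-k}}\mu_w(F_w\setminus E)\,d\lambda(w). \]
By Lemma~\ref{fiber-lem}, the right hand side vanishes iff almost all $F_w$ are
numerically trivial. The left hand side vanishes iff the positive measures
$R_{11},\ldots,R_{kk}$ are zero. Since $R$ is positive,
\[ |R_{jl}(\chi)|^2\leq R_{jj}(\chi)\,R_{ll}(\chi)
   \qquad\text{for all test functions } \chi\geq0, \]
so this happens iff $R_{jl}=0$ for all $j\leq k$ and all $l$. By
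\eqref{null-eq}, this says that the generators
$\partial/\partial z_1,\ldots,\partial/\partial z_k$ of $\cF_{|U}$ are null
fields.

\noindent
Thus $\cF$ is numerically trivial iff $\cF\subset\cN$ on $X\setminus\Sing\cF$.
By Lemma~\ref{null-lem}(ii), such an inclusion extends to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Consider the coherent subsheaves of $T_X$ which lie in $\cN$; the zero sheaf is
one. Choose such a sheaf $\cH$ of maximal rank. Its saturation is coherent and
agrees with $\cH$ outside a nowhere dense analytic set, so it still lies in
$\cN$ by Lemma~\ref{null-lem}(ii). Hence one may assume that $T_X/\cH$ is
torsion free.

\noindent
Now $\cH$ contains every coherent $\cG\subset\cN$. Indeed, $\cH+\cG$ is
coherent and lies in $\cN$, so it has the same rank as $\cH$. Therefore
$(\cH+\cG)/\cH$ is a torsion subsheaf of $T_X/\cH$, and must be zero.

\noindent
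By Lemma~\ref{null-lem}(i), this applies to the coherent sheaf
$\cG=\cH+[\cH,\cH]$. So $\cH$ is involutive, and is a foliation. By
Proposition~\ref{crit-prop} it is numerically trivial, and every numerically
trivial foliation lies in $\cN$, hence in $\cH$.
\end{proof}

\noindent
\textbf{Remark.}
Both properties in Lemma~\ref{null-lem} pass to arbitrary intersections of
sheaves. So the same proof gives, for any family of closed positive
$(1,1)$-currents, a largest foliation which is numerically trivial w.r.t.\ all
of them.

\section{Surface examples} \label{ex-sec}

\subsection{Mumford's example}
This is the motivating example of \cite{Eck04b}. Here
$X=(\Delta\times\mathbb{P}^1)/\pi_1(C)$, where $C$ is a compact curve of genus
$\geq2$ and $\pi_1(C)$ acts on $\mathbb{P}^1$ through an irreducible unitary
representation. The Fubini--Study form descends to a smooth form $T=R$ on $X$,
with potential $\phi=\frac12\log(1+|t|^2)$ in coordinates
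$(z,t)\in\Delta\times\mathbb{C}$. By \eqref{null-eq}, the null fields are the
multiples of $\partial/\partial z$. So the leaves of $\cH=\cN$ are the images
of the disks $\Delta\times\{t\}$.

\subsection{A divisor}
Let $T=[z_2=0]$ on $X=\mathbb{C}^2$. Then $R=0$ and $\cH=\cN=T_X$. On the other
hand, $v(\log|z_2|)=v_2/(2z_2)$ is holomorphic only if $v$ is tangent to the
divisor. So Lemma~\ref{null-lem}(ii) would fail if null fields were defined by
the potentials of $T$ instead of those of $R$.

\subsection{A sheaf of null fields which is not coherent}
Let $T=R=dd^c\max(\log|z_2|,0)$ on $X=\mathbb{C}^2$. The only nonzero
coefficient is $R_{22}$, and its support is the real hypersurface
$M=\{|z_2|=1\}$. Hence $\cN_x=T_{X,x}$ for $x\notin M$, while
$\cN_x=\cO_{X,x}\,\partial/\partial z_1$ for $x\in M$. Thus $\cN$ is not
coherent, and $\cH=\cO_X\,\partial/\partial z_1$ is strictly smaller. This is
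why the proof passes to a coherent subsheaf.

\appendix

\section{Foliations and coherent sheaves}

\noindent
A (singular) \textbf{foliation} on $X$ is a coherent subsheaf
$\cF\subset T_X$ which is involutive, i.e.\ closed under the Lie bracket, and
saturated, i.e.\ $T_X/\cF$ is torsion free. Outside a nowhere dense analytic
set $\Sing\cF$ it is a subbundle, say of rank $k$. By the theorem of Frobenius,
$X\setminus\Sing\cF$ is covered by \textbf{charts}
$U_i\cong\Delta^k\times\Delta^{n-k}$ on which $\cF$ is generated by
$\partial/\partial z_1,\ldots,\partial/\partial z_k$. The fibers
$\Delta^k\times\{w\}$ are the local leaves. Proposition~\ref{crit-prop} shows
in particular that numerical triviality does not depend on the chosen charts.

\noindent
A foliation $\cH$ \textbf{contains} $\cF$ if $\cF\subset\cH$ as sheaves on $X$.
On the complement of $\Sing\cF\cup\Sing\cH$, every leaf of $\cF$ then lies in a
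leaf of $\cH$. The relation used in \cite[Def.~A.2]{Eck04b} asks for the
inclusion of sheaves only on a Zariski open set, so it holds a fortiori.

\noindent
The proof of Theorem~\ref{main-thm} uses three operations on coherent
subsheaves $\cG,\cH\subset T_X$. They preserve coherence by standard facts, for
which see \cite{GR84}.
\begin{itemize}
\item[(i)]
A locally finitely generated submodule of $T_X$ is coherent. This applies to
$\cH+\cG$.
\item[(ii)]
It also applies to $\cH+[\cH,\cH]$, the $\cO_X$-module generated by the
sections of $\cH$ and their brackets. If $\cH$ is locally generated by
$\xi_1,\ldots,\xi_r$, then this module is generated by the $\xi_i$ and the
$[\xi_i,\xi_j]$, because
\[ [f\xi_i,g\xi_j]=fg\,[\xi_i,\xi_j]+f\,\xi_i(g)\,\xi_j-g\,\xi_j(f)\,\xi_i. \]
\item[(iii)]
The saturation of $\cH$ is the preimage in $T_X$ of the torsion subsheaf of
$T_X/\cH$. This torsion subsheaf is the kernel of the map from $T_X/\cH$ to its
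bidual. It is therefore coherent, and its support is a nowhere dense analytic
set. So the saturation is coherent, and equals $\cH$ outside that set.
\end{itemize}

\end{document}
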